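\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}

\title{\textbf{Rationalizable Implementation without Lotteries Is Undecidable}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No algorithm decides whether a social choice function on a finite environment is rationalizably implementable by a deterministic mechanism, even under the standard sufficient conditions for implementation with lotteries. The problem is $\Sigma^1_2$-complete for countable mechanisms and equivalent to the halting problem for finite ones.
\end{abstract}

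\section{Introduction}

Can a designer who cannot randomize tell which social choice functions are implementable? For Nash equilibrium, she can. The mechanism of \citet{maskin} is deterministic, and \citet{mr}, \citet{ds} and \citet{sj} give conditions that are necessary and sufficient. We prove that for rationalizability she cannot.

The theory of rationalizable implementation is built on lotteries. \citet{bmt} (hereafter, BMT) show that strict Maskin monotonicity is sufficient when there are at least three agents, the function is responsive, and it never selects anyone's worst outcome. \citet{xiong} removes the last two assumptions and obtains a complete characterization. \citet{jkl22,jkl25} cover two agents, \citet{ks19} and \citet{jain} study correspondences, and \citet{cksx} obtain finite mechanisms by adding transfers. The mechanisms in all of these papers randomize, as do those of \citet{am}, although the goal is to reach a pure outcome. A designer who uses them must commit to the odds and must know enough about the agents' attitudes to risk.

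Much less is known about Maskin's original, deterministic framework. \citet{borgers} shows that iterated strict dominance implements only dictatorships there when the domain contains all unanimous preference profiles. This leaves open the question that Xiong answers for lotteries: what can be implemented on an arbitrary domain?

Our main result (Theorem \ref{theo:main}) determines exactly how hard this question is. Fix any number of agents $I\geq2$, and let states and outcomes be finite.
\begin{itemize}
\item Implementability by a deterministic mechanism is $\Sigma^1_2$-complete. In particular, it is undecidable, and remains so given an oracle for the halting problem.
\item Implementability by a finite deterministic mechanism is $\Sigma^0_1$-complete, i.e., equivalent to the halting problem.
\end{itemize}
Both statements hold even if preferences are strict and the function satisfies BMT's three conditions, together with no-veto power when $I\geq 4$. They hold even if we are handed a finite deterministic mechanism that implements the function in pure Nash equilibrium, and a finite mechanism with lotteries that implements it in rationalizable strategies.

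This has three implications. First, Xiong's theorem has no deterministic counterpart. The known characterizations quantify over agents, states, events, partitions and lotteries, and on a finite environment every such condition is decidable \citep{tarski}. Hence no condition of this kind, however long, is necessary and sufficient. Since the conclusion covers finite mechanisms, it is not due to the integer games criticized by \citet{jackson}.

Second, the difficulty does not come from the way beliefs are modelled. The same proof gives undecidability for point rationalizability, for independent beliefs and for iterated strict dominance.

Third, Xiong's theorem has no counterpart for correspondences, \emph{even with lotteries}, when the set of rationalizable outcomes must equal the prescribed set (Theorem \ref{theo:scc}).

Two earlier complexity results are related to ours. \citet{carroll} shows that implementation in undominated strategies may need arbitrarily many messages, even with two agents who have two types each. \citet{cs} show that optimal truthful design is NP-complete for deterministic mechanisms, although it is a linear program with lotteries. Neither result concerns undecidability. Our proof borrows the simulation of machines by tiles \citep{wang,robinson} and the use of trees to make tiling problems highly undecidable \citep{harel}. Recovering a grid from order comparisons is familiar from two-variable logic \citep{otto}. The force of identical preferences appears in \citet{borgers} and \citet{ks11}. The new step is to show that the requirement of implementation alone forces every deterministic mechanism to contain a tiling.

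Section \ref{sec:model} sets up the model, and Section \ref{sec:example} gives examples. Section \ref{sec:illustration} outlines the reduction, whose two halves occupy Sections \ref{sec:tests} and \ref{sec:tiling}. Section \ref{sec:main} combines them.

\section{Model}\label{sec:model}

An \emph{environment} consists of a set $\mathcal I$ of $I\geq2$ agents, a finite set $\Theta$ of states, a finite set $Z$ of outcomes, a social choice function (SCF) $f:\Theta\to Z$, and rational Bernoulli utilities $u_i(z,\theta)$. The state is common knowledge among the agents. We write $\NN=\{0,1,\dots\}$.

A \emph{mechanism} consists of nonempty countable message sets $M_i$ and a map $g:\prod_iM_i\to\triangle(Z)$. It is \emph{finite} if every $M_i$ is finite, and \emph{deterministic} if $g$ takes its values in $Z$.

A family $(S_i)_{i\in\mathcal I}$ with $S_i\subset M_i$ has the \emph{best-reply property} at $\theta$ if every $m_i\in S_i$ is a best reply in $M_i$ to some belief in $\triangle(S_{-i})$. Componentwise unions preserve this property. So there is a largest such family $(S_i^\theta)$, and its messages are \emph{rationalizable}. Let $S^\theta=\prod_iS_i^\theta$.

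\begin{define}\label{def:impl}
A mechanism (rationalizably) implements $f$ if $g(S^\theta)=\{f(\theta)\}$ for every $\theta\in\Theta$.
\end{define}

This is the definition of BMT and \citet{xiong}. Our reduction uses only two immediate properties of $S^\theta$.
\begin{enumerate}
\item[(R1)] Let $C_i\subset M_i$ for each $i$. If every message in every $C_i$ is a best reply at $\theta$ to some profile in $\prod_{j\neq i}(C_j\cup S_j^\theta)$, then $C_i\subset S_i^\theta$ for each $i$.
\item[(R2)] No message in $S_i^\theta$ is strictly dominated on $S_{-i}^\theta$ by a message in $M_i$.
\end{enumerate}
By (R1), every pure Nash equilibrium lies in $S^\theta$.

\begin{define}\label{def:well}
An environment is well-behaved if all of the following hold.
\begin{enumerate}
\item (strict preferences) Every $u_i(\cdot,\theta)$ is injective on $Z$.
\item (responsiveness) $f$ is injective.
\item (no worst alternative, NWA) For all $i$ and $\theta$, some $z$ has $u_i(z,\theta)<u_i(f(\theta),\theta)$.
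\item (strict Maskin monotonicity) If $f(\theta)\neq f(\theta')$, there are $i$ and $z\in Z$ with $u_i(z,\theta)<u_i(f(\theta),\theta)$ and $u_i(z,\theta')>u_i(f(\theta),\theta')$.
\item (no-veto power, if $I\geq4$) An outcome ranked first at $\theta$ by $I-1$ agents equals $f(\theta)$.
\item Some finite deterministic mechanism implements $f$ in pure Nash equilibrium.
\item Some finite mechanism with lotteries rationalizably implements $f$.
\end{enumerate}
\end{define}

We code environments by integers and use standard notions from computability theory \citep{rogers}. A set of integers is $\Sigma^0_1$ if it is computably enumerable. A statement is \emph{arithmetical} if it is built from computable relations by quantifying over integers. Let $X$ and $Y$ range over integer sequences, and let $\Phi$ be arithmetical. Sets of the form $\{n:\forall Y\,\Phi(n,Y)\}$ are $\Pi^1_1$. Sets of the form $\{n:\exists X\,\forall Y\,\Phi(n,X,Y)\}$ are $\Sigma^1_2$, and their complements are $\Pi^1_2$. Arithmetical sets and $\Pi^1_1$ sets are $\Pi^1_2$, but some $\Sigma^1_2$ set is not. A set is \emph{hard} for a class if every set in the class is its preimage under a computable map. It is \emph{complete} if it also belongs to the class.

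\section{Motivating examples}\label{sec:example}

With two agents, a deterministic mechanism is a table in which agent 1 picks a row and agent 2 picks a column. A single state can constrain this table in two opposite ways.

\subsection{A state can forbid a pattern}

Suppose that at some state each agent has an exit message that always pays him $0$, and the designer wants both to exit. Any other message pays $-2$ against exit. If neither exits, the outcome is $a$, with payoffs $(1,-2)$, or $b$, with payoffs $(-2,1)$. Consider four ways to fill in this part of the table.

\emph{Example 1.a.} The outcome is a fair lottery over $a$ and $b$. It pays $-1/2$ to each agent, so exit is strictly dominant.

\emph{Example 1.b.} Each agent names $0$ or $1$, and the outcome is $a$ if and only if the numbers match. This usual substitute for a coin creates no new pure equilibrium. However, all four messages are rationalizable.

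\emph{Example 1.c.} The agents name $r,c\in\NN$, and the outcome is $a$ if and only if $r>c$. Row $0$ never yields $a$, so exit dominates it. Once it is deleted, exit dominates column $0$, then row $1$, and so on. Only exit is rationalizable.

\emph{Example 1.d.} The outcome is $a$ if and only if $r\leq c$. Row $n$ is a best reply to column $n$, which is a best reply to row $n+1$. All these messages are rationalizable.

Thus the state forbids every infinite path through the table that alternates between $a$ and $b$ in this way. The path may be periodic, as in Example 1.b, or not, as in Example 1.d.

\subsection{A state can demand a message}

\emph{Example 2.} At some state, an undesired outcome $z$ is ranked first by agent 2, and is ranked second by agent 1, after $w$. Every column that contains $z$ must then contain $w$, since otherwise $z$ is an equilibrium outcome. The row that supplies $w$ may create a similar demand at another state, and so on.

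\section{Illustration of the reduction}\label{sec:illustration}

The designer must keep adding messages, as in Example 2, without completing a forbidden pattern, as in Example 1. A person who lays tiles faces the same task. Let $e_1=(1,0)$ and $e_2=(0,1)$.

\begin{define}\label{def:tiling}
A tile system consists of a finite set $T$ of tiles, tiles $t_0,t_A,t_B\in T$, and, for each direction $h\in\{1,2\}$, sets $T_h\subset T$ and $H_h\subset T\times T$. A tiling is a map $\varphi:D\to T$, with $0\in D\subset\NN^2$, such that
\begin{enumerate}
\item[(i)] $\varphi(p)=t_0$ if and only if $p=0$;
\item[(ii)] if $p\in D$ and $\varphi(p)\in T_h$, then $p+e_h\in D$;
\item[(iii)] if $p,p+e_h\in D$, then $(\varphi(p),\varphi(p+e_h))\in H_h$;
\item[(iv)] there is no staircase, i.e., no infinite sequence $p_1,q_1,p_2,q_2,\dots$ in $D$ with
\[
\varphi(p_j)=t_A,\quad\varphi(q_j)=t_B,\quad q_j-p_j\in\{2e_1,3e_1,\dots\},\quad p_{j+1}-q_j\in\{2e_2,3e_2,\dots\}.
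\]
\end{enumerate}
The tiling is finite if $D$ is finite.
\end{define}

\begin{prop}\label{prop:hard}
The set of tile systems that have a tiling is $\Sigma^1_2$-hard. The set of those that have a finite tiling is $\Sigma^0_1$-hard.
\end{prop}

The proof is in Appendix \ref{app:hard}. Two obstacles stand between this proposition and implementation.

First, the designer chooses the messages, and they have no given meaning. Section \ref{sec:tests} uses states that resemble a prisoner's dilemma to force every message to carry a \emph{label}, which is visible in each outcome it yields. Constraints like those of Examples 1 and 2 can then be imposed one state at a time.

Second, there are only finitely many outcomes, so an outcome cannot record a position in $\NN^2$. In Section \ref{sec:tiling}, it records only a truncated difference between two positions. We forbid the $2\times2$ subtables in which these differences cannot add up, and show that the positions can then be recovered.

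\section{How to deal with arbitrary mechanisms?}\label{sec:tests}

\subsection{A summary of the result}

Fix a nonempty finite set $\Lambda_0$ of labels and a further label $*$. Let $\Omega=\{-2,\dots,2\}^2$ be the set of $25$ \emph{offsets}. For a set of labels $\Lambda\supset\Lambda_0$, define
\[
Z(\Lambda)=(\Lambda_0\times\Lambda_0\times\Omega)\cup(\Lambda^2\setminus\Lambda_0^2).
\]
An outcome $z$ thus has a \emph{row label} $\lambda_1(z)$ and a \emph{column label} $\lambda_2(z)$. It also has an offset when both labels are in $\Lambda_0$. Let $Z_0=Z(\Lambda_0\cup\{*\})$.

A \emph{table} is a map $g:N_1\times N_2\to Z(\Lambda)$ with $N_1$ and $N_2$ nonempty and countable. The rows $N_1$ are the messages of \emph{player} 1, and the columns $N_2$ are those of player 2. We write $\bar k$ for the opponent of player $k$. The table is \emph{labelled} if, for each $k$, the label $\lambda_k(g(m_1,m_2))$ depends only on $m_k$ and takes every value in $\Lambda$. We then call it the label of $m_k$.

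\begin{define}[cycle test]
A cycle test is a sequence $(z^1,\dots,z^{2n})$ of distinct outcomes in $\Lambda_0\times\Lambda_0\times\Omega$, with $n\geq1$ and indices modulo $2n$, such that
\[
\lambda_2(z^{2j-1})=\lambda_2(z^{2j})\quad\text{and}\quad\lambda_1(z^{2j})=\lambda_1(z^{2j+1})\qquad(j=1,\dots,n),
\]
where these $n$ column labels are distinct and these $n$ row labels are distinct. A run is an infinite sequence $r_1,c_1,r_2,c_2,\dots$ of rows and columns, possibly with repetitions, such that
\[
g(r_j,c_j)=z^{2j-1}\quad\text{and}\quad g(r_{j+1},c_j)=z^{2j}\quad\text{for all }j\geq1.
\]
A table passes the test if it has no run.
\end{define}

\begin{define}[existence test]
An existence test is a triple $(k,z,W)$, with $k\in\{1,2\}$, $z\in Z_0$ and $\varnothing\neq W\subset Z_0$, such that every $w\in W$ has $\lambda_{\bar k}(w)=\lambda_{\bar k}(z)$ and $\lambda_k(w)\neq\lambda_k(z)$. A table passes the test if, whenever $g(m_k,m_{\bar k})=z$, some $m_k'$ has $g(m_k',m_{\bar k})\in W$. It passes sharply if, in addition, each $m_k$ yields $z$ against at most one $m_{\bar k}$.
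\end{define}

Fix a finite set $\mathcal L$ of tests. We use each test as a new label, and put
\[
\Lambda=\Lambda_0\cup\{*\}\cup\mathcal L,\qquad Z=Z(\Lambda).
\]
Split the agents into two \emph{camps} $\mathcal I_1$ and $\mathcal I_2$, of sizes $\lfloor I/2\rfloor$ and $\lceil I/2\rceil$. A deterministic mechanism defines a table with $N_k=\prod_{i\in\mathcal I_k}M_i$. Conversely, a table defines a mechanism: one member of camp $k$ chooses from $N_k$, and the other members have a single message.

\begin{prop}\label{prop:tests}
From $I$, $\Lambda_0$ and $\mathcal L$ one can compute a well-behaved environment with outcome set $Z$ that has the following properties.
\begin{enumerate}
\item[(a)] If a deterministic mechanism implements $f$, its table is labelled and passes every test in $\mathcal L$.
\item[(b)] If a labelled table passes every test in $\mathcal L$, and passes the existence tests sharply, its mechanism implements $f$.
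\end{enumerate}
\end{prop}

Parts (a) and (b) are proved in Sections \ref{sec:nec} and \ref{sec:suf}. Appendix \ref{app:well} verifies that the environment is well-behaved.

\subsection{The environment}

We assign integer \emph{scores} $v_k(y,\theta)$ to the outcomes $y\in Z$. Every agent $i\in\mathcal I_k$ has utility $u_i(y,\theta)=v_k(y,\theta)+\varepsilon(y)$, where $\varepsilon:Z\to[0,1/10]\cap\mathbb Q$ is injective and only breaks ties. We call this player $k$'s utility. There are two kinds of states.

\paragraph{Label states.} For each $(\alpha,\beta)\in\Lambda^2$ with $\alpha=*$ or $\beta=*$, there is a state $\theta=[\alpha,\beta]$ with $f(\theta)=(\alpha,\beta)$ and
\begin{align*}
v_1(y,\theta)&=\mathbf 1\{\lambda_1(y)=\alpha\}+2\cdot\mathbf 1\{\lambda_2(y)\neq\beta\},\\
v_2(y,\theta)&=\mathbf 1\{\lambda_2(y)=\beta\}+2\cdot\mathbf 1\{\lambda_1(y)\neq\alpha\}.
\end{align*}

\paragraph{Test states.} For each $\tau\in\mathcal L$ there is a state $\theta_\tau$ with $f(\theta_\tau)=(\tau,\tau)$. The label $\tau$ plays the role of exit. By default, $v_k(y,\theta_\tau)$ is $0$ if $\lambda_k(y)=\tau$ and $-1$ otherwise. The exceptions are as follows.
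\begin{itemize}
\item If $\tau=(z^1,\dots,z^{2n})$ is a cycle test, each $z^{2j-1}$ has score $1$ for player 1, and each $z^{2j}$ has score $1$ for player 2.
\item If $\tau=(k,z,W)$ is an existence test, $z$ has score $1$ for both players. For player $k$, the outcomes in $W$ have score $100$, and every $y\neq z$ with $\lambda_k(y)=\lambda_k(z)$ has score $-2$.
\end{itemize}
At a test state, only outcomes in $Z_0$ have positive scores.

\subsection{A crucial observation}

Fix a deterministic mechanism, and let $N_k^\theta=\prod_{i\in\mathcal I_k}S_i^\theta$. Best replies of a player are taken in the table, i.e., over all joint messages of the camp.

\begin{lemma}\label{lem:camp}
Let $C_k\subset N_k$ for $k=1,2$. If every element of each $C_k$ is a best reply at $\theta$ to an element of $C_{\bar k}\cup N_{\bar k}^\theta$, then $C_k\subset N_k^\theta$ for $k=1,2$.
\end{lemma}

\noindent\textbf{Proof.} The members of a camp have the same utility. So if $m_k$ is a best reply to $m_{\bar k}$, each component of $m_k$ is a best reply to the remaining components of $(m_k,m_{\bar k})$. Apply (R1) to the projections of $C_1$ and $C_2$.\eop

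\begin{lemma}\label{lem:line}
Suppose that the mechanism implements $f$, and let $m_{\bar k}\in N_{\bar k}^\theta$. Then $f(\theta)$ is the best outcome at $\theta$ that player $k$ can obtain against $m_{\bar k}$. Moreover, every $m_k$ with $g(m_k,m_{\bar k})=f(\theta)$ lies in $N_k^\theta$.
\end{lemma}

\noindent\textbf{Proof.} A best reply to $m_{\bar k}$ exists, because $Z$ is finite and the mechanism is deterministic. By Lemma \ref{lem:camp}, every best reply lies in $N_k^\theta$, and hence yields $f(\theta)$. It follows that every message that yields $f(\theta)$ is a best reply.\eop

\subsection{The necessity part: proof}\label{sec:nec}

Suppose that a deterministic mechanism implements $f$.

\paragraph{The table is labelled.} At the state $[\alpha,\beta]$, player 1 prefers every outcome whose column label is not $\beta$ to $(\alpha,\beta)$. By Lemma \ref{lem:line}, a column in $N_2^{[\alpha,\beta]}$ therefore contains only outcomes with column label $\beta$. Likewise, a row in $N_1^{[\alpha,\beta]}$ contains only outcomes with row label $\alpha$. These sets are nonempty, so every label occurs for each player.

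Fix $c^*\in N_2^{[*,*]}$. Given $\alpha\in\Lambda$, take $r_\alpha\in N_1^{[\alpha,*]}$. The outcome $g(r_\alpha,c^*)$ has labels $\alpha$ and $*$, so it is $f([\alpha,*])$. By Lemma \ref{lem:line},
\[
c^*\in N_2^{[\alpha,*]}\quad\text{for every }\alpha\in\Lambda.
\]
Now let $r$ be any row. Then $g(r,c^*)=(\alpha,*)$ for some $\alpha$, and Lemma \ref{lem:line} gives $r\in N_1^{[\alpha,*]}$. Hence every outcome in row $r$ has row label $\alpha$. The argument for columns is symmetric.

\paragraph{Existence tests.} Let $\tau=(k,z,W)$. Suppose that $g(m)=z$ and that player $k$ cannot deviate to $W$. At $\theta_\tau$, player $\bar k$ ranks $z$ first, and player $k$ ranks only $W$ above it. So $m_1$ and $m_2$ are best replies to each other, and $m\in S^{\theta_\tau}$ by Lemma \ref{lem:camp}. This contradicts $z\neq f(\theta_\tau)$.

\paragraph{Cycle tests.} Suppose that a cycle test $\tau$ has a run. All outcomes in column $c_j$ have the column label of $z^{2j-1}$. Among such outcomes, only $z^{2j-1}$ has a positive score for player 1 at $\theta_\tau$. So $r_j$ is a best reply to $c_j$. In the same way, $c_j$ is a best reply to $r_{j+1}$. By Lemma \ref{lem:camp}, all messages of the run are rationalizable. This contradicts $g(r_1,c_1)=z^1\neq f(\theta_\tau)$.\eop

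\subsection{The sufficiency part: proof}\label{sec:suf}

Take a table as in Proposition \ref{prop:tests}(b). At any state $\theta$, a row and a column that carry the labels of $f(\theta)$ yield $f(\theta)$ and form a Nash equilibrium. So $S^\theta\neq\varnothing$, and it remains to exclude messages with other labels. We use (R2) throughout.

\paragraph{Label states.} At $[\alpha,\beta]$, neither player can affect the opponent's label. So a row with label $\alpha$ strictly dominates every row with another label. The same holds for columns and $\beta$.

\paragraph{Existence tests.} Let $\tau=(k,z,W)$, and let $m_k$ have label $\lambda_k(z)$. If $m_k$ never yields $z$, it always scores $-2$, and a message with label $\tau$ strictly dominates it. Otherwise it yields $z$ against exactly one $m_{\bar k}$, and some $m_k'$ has $g(m_k',m_{\bar k})\in W$. The label of $m_k'$ differs from $\lambda_k(z)$. Against $m_{\bar k}$, the scores of $m_k'$ and $m_k$ are $100$ and $1$. Against any other message, $m_k'$ scores at least $-1$ and $m_k$ scores $-2$. So $m_k$ is again strictly dominated.

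Hence no rationalizable message of player $k$ yields $z$. Against such messages, player $\bar k$ scores $0$ with label $\tau$ and $-1$ with any other label. So all his rationalizable messages have label $\tau$. Against these, player $k$ scores $0$ with label $\tau$ and less otherwise, so the same is true of player $k$.

\paragraph{Cycle tests.} Let $\tau=(z^1,\dots,z^{2n})$, and suppose that some rationalizable message has a label other than $\tau$. All its scores are $\pm1$, and it is not dominated by a message with label $\tau$. So it scores $1$ against some rationalizable message of the opponent. That message has a label in $\Lambda_0$, and the argument applies to it in turn. We obtain an infinite sequence in which every message scores $1$ against the next.

If a row in this sequence yields $z^{2j-1}$ against the next column, that column yields $z^{2j}$ against the next row, because no other even-indexed outcome has its label. For the same reason, the following outcome is $z^{2j+1}$. After dropping finitely many terms, we have a run, which is a contradiction.\eop

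\section{How to encode a tiling?}\label{sec:tiling}

\subsection{A summary of the encoding}

Fix a tile system, and let $\Lambda_0=T\times\{0,1\}$. A label in $\Lambda_0$ is a tile together with a \emph{color}. The colors supply the distinct labels that tests require.

For $x\in\mathbb Z$, let $\clip(x)=\max\{-2,\min\{2,x\}\}$, and apply $\clip$ to vectors coordinatewise. For $s\in\{-2,\dots,2\}$, let
\[
[s]=\{x\in\mathbb Z:\clip(x)=s\}.
\]
Sums and differences of such sets are taken elementwise. An offset is meant to be the position of the row minus the position of the column, after clipping.

An outcome with row tile $t$, column tile $t'$ and offset $d$ is \emph{near} if $d\in\{0,\pm e_1,\pm e_2\}$. It is \emph{legal} if
\begin{equation}\label{eq:legal}
d=0\Rightarrow t=t',\qquad t=t'=t_0\Rightarrow d=0,\qquad d=e_h\Rightarrow(t',t)\in H_h\quad(h=1,2).
\end{equation}
The \emph{moves} of a tile $t$ are the vector $0$ and the vectors $e_h$ with $t\in T_h$. Let $\mathcal L$ consist of the following tests.

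\begin{enumerate}
\item[(T1)] \emph{Seed.} The existence test with $k=1$, $z=(*,(t_0,0))$ and $W=\{((t_0,0),(t_0,0),0)\}$.
\item[(T2)] \emph{Moves.} An existence test $(k,z,W)$ for each player $k$, each near outcome $z$ and each move $d$ of the tile in $\lambda_{\bar k}(z)$. The set $W$ consists of all outcomes in which $\bar k$ has the same label as in $z$, the color of $k$ is the opposite of his color in $z$, and the offset is $d$ if $k=1$ and $-d$ if $k=2$.
\item[(T3)] \emph{Rectangles.} Every cycle test $(z^1,\dots,z^4)$, with offsets $d^1,\dots,d^4$, such that $z^1$ is illegal or, for some $h$, the set $[d^1_h]-[d^2_h]+[d^3_h]-[d^4_h]$ contains only positive integers.
\item[(T4)] \emph{Staircase.} The cycle test $(z^1,z^2)$ in which both outcomes have row label $(t_A,0)$ and column label $(t_B,0)$, and the offsets are $(-2,0)$ and $(0,2)$, respectively.
\end{enumerate}

\begin{prop}\label{prop:tiling}
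(a) If there is a tiling, some labelled table passes (T1)--(T4) and passes the existence tests sharply. If the tiling is finite, the table can be taken finite.

(b) If a labelled table passes (T1)--(T4), there is a tiling. If the table is finite, the tiling can be taken finite.
\end{prop}

\subsection{From a tiling to a table: proof}

Let $\varphi:D\to T$ be a tiling. Player $k$ has one message for each label outside $\Lambda_0$. For each color $\kappa$, he also has
\begin{itemize}
\item a message with label $(\varphi(p),\kappa)$ and position $p$, for each $p\in D$;
\item a \emph{spare} message with label $(t,\kappa)$ and position $(-2k,-2k)$, for each $t\neq t_0$.
\end{itemize}
The outcome carries the two labels. If the row is at $p$ and the column is at $q$, its offset is $\clip(p-q)$. The spare messages ensure that every label occurs, so the table is labelled. It is finite if $D$ is. An offset that involves a spare message lies in $\{-2,2\}^2$. Together with (i) and (iii), this shows that no illegal outcome occurs.

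The table passes (T1) sharply, because exactly one row and one column have the label $(t_0,0)$, and both are at $0$.

Consider (T2). A near outcome occurs only when both positions are in $D$, and its offset is then their exact difference. So $m_k$ and $z$ determine $m_{\bar k}$. If $m_{\bar k}$ is at $q$ and $d$ is a move of its tile, then $q+d\in D$ by (ii). Player $k$ has messages of both colors at $q+d$, and one of them yields an outcome in $W$.

Suppose that a test in (T3) has a run. Then $z^1$ is legal, so the second alternative in (T3) holds for some $h$. Write $x(m)$ for the $h$-th coordinate of the position of $m$. Then
\begin{align*}
x(r_1)-x(r_3)={}&\big(x(r_1)-x(c_1)\big)-\big(x(r_2)-x(c_1)\big)\\
&+\big(x(r_2)-x(c_2)\big)-\big(x(r_3)-x(c_2)\big)>0.
\end{align*}
Repeating this gives $x(r_1)>x(r_3)>x(r_5)>\cdots$, which is impossible because positions are bounded below.

Finally, a run of (T4) contains no spare message, since both offsets have a zero coordinate. Its positions would form a staircase, contrary to (iv).\eop

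\subsection{From a table to a tiling: proof}\label{sec:extract}

Let a labelled table pass (T1)--(T4). For a row $r$ and a column $c$ with labels in $\Lambda_0$, let $\delta(r,c)$ be the offset of $g(r,c)$. We construct a tiling in five steps.

\medskip\noindent\textbf{Step 1: if rows $r,r'$ have different colors and columns $c,c'$ have different colors, then $g(r,c)$ is legal, and for $h=1,2$,}
\begin{equation}\label{eq:rect}
0\in[\delta_h(r,c)]-[\delta_h(r',c)]+[\delta_h(r',c')]-[\delta_h(r,c')].
\end{equation}

The outcomes $g(r,c),g(r',c),g(r',c'),g(r,c')$ have distinct pairs of labels and form a cycle test. The periodic sequence $r,c,r',c',\dots$ is a run of it, so this test is not in (T3). Hence $g(r,c)$ is legal, and the set in (\ref{eq:rect}) contains a nonpositive integer. Exchanging $c$ and $c'$ negates the set, so it also contains a nonnegative integer. Since it is an interval of integers, it contains $0$.

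\medskip
Call a message \emph{anchored} if it yields a near outcome against some message. A \emph{site} consists of a row of each color and a column of each color such that all four offsets are $0$. By Step 1 and (\ref{eq:legal}), the messages of a site have a common tile.

\medskip\noindent\textbf{Step 2: every anchored row belongs to a site.}

Let $m_{\bar k}$ be anchored, and let $d$ be a move of its tile. By (T2), player $k$ has a message whose offset against $m_{\bar k}$ is $d$ (if $k=1$) or $-d$ (if $k=2$). The resulting outcome is near, so a second use of (T2) gives another such message, of the opposite color. Thus such messages exist in both colors, and they are anchored.

Now let $r$ be an anchored row. Taking $d=0$, we find columns $c,c'$ of different colors with $\delta(r,c)=\delta(r,c')=0$. We then find a row $r'$, of the color opposite to that of $r$, with $\delta(r',c)=0$. By (\ref{eq:rect}), $\delta(r',c')=0$.

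\medskip\noindent\textbf{Step 3: for sites $P,Q$, the offset $\delta(r,c)$ has the same value $\delta(P,Q)$ for all rows $r\in P$ and columns $c\in Q$. For sites $P,Q,R$ and $h=1,2$,}
\begin{equation}\label{eq:tri}
\delta_h(P,R)=\clip(x+y)\quad\text{for some }x\in[\delta_h(P,Q)]\text{ and }y\in[\delta_h(Q,R)].
\end{equation}

The sites need not be distinct or disjoint. Let $r,r'$ be the rows of $P$, let $c$ be a column of $Q$, and let $c'$ be the column of $P$ whose color differs from that of $c$. Then (\ref{eq:rect}) gives $0\in[\delta_h(r,c)]-[\delta_h(r',c)]$, so $\delta(r,c)=\delta(r',c)$. The symmetric argument shows that the choice of column does not matter.

For (\ref{eq:tri}), apply (\ref{eq:rect}) to rows $r\in P$, $r'\in Q$ of different colors and columns $c\in Q$, $c'\in R$ of different colors.

\medskip
We record three consequences. Taking $R=P$ in (\ref{eq:tri}) gives $\delta(Q,P)=-\delta(P,Q)$. By Step 1, the tiles of $P$ and $Q$ and the offset $\delta(P,Q)$ satisfy (\ref{eq:legal}). Finally, the argument of Step 2, applied to a column of $Q$, shows that
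\begin{equation}\label{eq:succ}
\text{if the tile of $Q$ is in $T_h$, some site $P$ has $\delta(P,Q)=e_h$.}
\end{equation}

Every label occurs, so the outcome $(*,(t_0,0))$ occurs. By (T1) and Step 2, there is a site $P_0$ with tile $t_0$. A \emph{chain} to $P$ is a finite sequence of sites $P_0,P_1,\dots,P_n=P$ with $\delta(P_j,P_{j-1})\in\{e_1,e_2\}$ for each $j$. If these $n$ vectors sum to $p$, we say that $P$ is \emph{located at} $p$.

\medskip\noindent\textbf{Step 4: if $P$ is located at $p$ and $Q$ is located at $q$, then $\delta(P,Q)=\clip(p-q)$.}

Fix $h$, and use induction on the total length of the two chains. If it is $0$, then $P=Q=P_0$ and the claim holds. Otherwise, by antisymmetry, we may assume that $p_h\geq q_h$ and that the chain to $P$ has positive length. (If $p_h>q_h$, the latter is automatic. If $p_h=q_h$, we can choose which site to call $P$.)

Let $P'$ be the preceding site of that chain, located at $p'$. Then $\delta_h(P,P')=p_h-p_h'\in\{0,1\}$, so $p_h'-q_h\geq-1$. By induction, $\delta_h(P',Q)=\clip(p_h'-q_h)$. Apply (\ref{eq:tri}) to $P,P',Q$. Necessarily $x=p_h-p_h'$. If $p_h'-q_h\leq1$, then $y=p_h'-q_h$, and the claim follows. If $p_h'-q_h\geq2$, then $y\geq2$, and $\delta_h(P,Q)=2=\clip(p_h-q_h)$.

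\medskip\noindent\textbf{Step 5: the located sites define a tiling.}

Let $D$ be the set of points at which some site is located. Choose a site $P_p$ located at each $p\in D\setminus\{0\}$, keep $P_0$ at $0$, and let $\varphi(p)$ be the tile of $P_p$. Conditions (i) and (iii) follow from Step 4 and (\ref{eq:legal}). Condition (ii) follows from (\ref{eq:succ}). Suppose that there is a staircase. Let $r_j$ be the row of color $0$ in $P_{p_j}$, and let $c_j$ be the column of color $0$ in $P_{q_j}$. By Step 4, they form a run of (T4), which is a contradiction. So (iv) holds.

If $P_p$ and $P_q$ share a row, then $\delta(P_p,P_q)=0$, and $p=q$ by Step 4. Hence $D$ is finite when the table is.\eop

\section{The exact complexity of rationalizable implementation}\label{sec:main}

\begin{theo}\label{theo:main}
Fix any $I\geq2$, and consider environments with $I$ agents.
\begin{enumerate}
\item[(a)] The set of environments whose SCF is rationalizably implementable by a deterministic mechanism is $\Sigma^1_2$-complete.
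\item[(b)] The set of environments whose SCF is rationalizably implementable by a finite deterministic mechanism is $\Sigma^0_1$-complete.
\end{enumerate}
In both cases, hardness is witnessed by reductions that produce only well-behaved environments.
\end{theo}

\noindent\textbf{Proof.} Given a tile system, form the tests (T1)--(T4) and the well-behaved environment of Proposition \ref{prop:tests}. By Propositions \ref{prop:tests} and \ref{prop:tiling}, a deterministic mechanism implements $f$ if and only if there is a tiling. A finite one does so if and only if there is a finite tiling. Hardness now follows from Proposition \ref{prop:hard}.

For membership in (b), enumerate the finite deterministic mechanisms, and compute their rationalizable sets by linear programming.

For membership in (a), note that a deterministic mechanism implements $f$ if and only if, at every $\theta$,
\begin{enumerate}
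\item[(1)] a pure Nash equilibrium exists, and
\item[(2)] every family $(S_i)$ with the best-reply property has $g(\prod_iS_i)\subset\{f(\theta)\}$.
\end{enumerate}
These conditions are clearly sufficient, and (2) is necessary. So is (1): the proof of Lemma \ref{lem:line}, applied to single agents, shows that every profile in $S^\theta$ is an equilibrium.

Code the mechanism by a sequence $X$. Then (1) is arithmetical in $X$. Code a family $(S_i)$, together with one belief for each of its messages, by a sequence $Y$. It is arithmetical in $(X,Y)$ that each belief is a probability on $S_{-i}$ to which its message is a best reply. So implementation by $X$ has the form $\forall Y\,\Phi$ with $\Phi$ arithmetical, and implementability is $\Sigma^1_2$.\eop

\medskip
In particular, no decidable, arithmetical or even $\Pi^1_2$ condition agrees with deterministic implementability on all well-behaved environments. No decidable condition does so for finite deterministic mechanisms.

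Two points about the scope of the theorem deserve mention. First, Sections \ref{sec:nec} and \ref{sec:suf} use only ordinal preferences, (R1) and (R2). These two properties also hold for point rationalizability, for rationalizability with independent beliefs, and for iterated strict dominance by pure or by mixed messages, each defined as a largest fixed point. The hardness results therefore hold for all of these concepts. They also hold if one mechanism must work for every cardinal representation of the preferences.

Second, the theorem concerns arbitrary finite domains, and our environments divide the agents into two camps. It does not exclude characterizations on special domains, such as those with transfers. For $I=3$, we do not claim no-veto power.

Even when a deterministic mechanism exists, it may be out of reach. The next result is proved in Appendix \ref{app:cor}. \citet{lipman} showed that some infinite games need transfinitely many rounds of deletion. Part (c) says that a finite design problem can leave no alternative to such a game.

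\begin{cor}\label{cor}
Fix $I\geq2$. The following hold among well-behaved environments.
\begin{enumerate}
\item[(a)] No computable function of the environment bounds the size of the smallest finite deterministic mechanism that implements $f$, whenever one exists.
\item[(b)] Some SCF is implemented by a deterministic mechanism, but by no computable deterministic mechanism.
\item[(c)] Some SCF is implemented by a deterministic mechanism, but in every such mechanism, at some state, a profile with a wrong outcome survives every finite round of deletion of never-best replies.
\item[(d)] If ZFC is consistent, there is an SCF whose implementability by a deterministic mechanism can be neither proved nor refuted in ZFC.
\end{enumerate}
\end{cor}

Finally, we allow lotteries again and turn to correspondences. As in \citet{ks19}, a mechanism implements $F:\Theta\to2^Z\setminus\{\varnothing\}$ if $g(S^\theta)=F(\theta)$ for every $\theta$. This is the direct extension of Definition \ref{def:impl}.\footnote{\citet{jain} instead compares $F(\theta)$ with the supports of the rationalizable lotteries. Theorem \ref{theo:scc} does not cover that definition.} Their sufficiency theorem imposes side conditions, as BMT's does for functions. For functions, \citet{xiong} dispenses with all of them. For correspondences, no decidable characterization can do so.

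\begin{theo}\label{theo:scc}
For every $I\geq2$, it is undecidable whether a correspondence on a finite environment is rationalizably implementable by a mechanism with lotteries. The same holds for finite mechanisms with lotteries.
\end{theo}

\noindent\textbf{Proof.} Given an environment with SCF $f$, add a state $\theta^\circ$ at which all agents are indifferent among all outcomes. For each nonempty $Z'\subset Z$, let $F_{Z'}(\theta^\circ)=Z'$, and let $F_{Z'}(\theta)=\{f(\theta)\}$ at the other states. Every message is rationalizable at $\theta^\circ$. So a mechanism implements $F_{Z'}$ if and only if it is deterministic, has range $Z'$ and implements $f$. An algorithm for correspondences, applied to the finitely many $F_{Z'}$, would contradict Theorem \ref{theo:main}.\eop

\appendix

\section{Proofs}

\subsection{The environment of Proposition \ref{prop:tests} is well-behaved}\label{app:well}

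Strictness and responsiveness hold by construction. At a label state, $f(\theta)$ has score $1$, and each player has an outcome with score $0$. At a test state, $f(\theta)$ has score $0$, and each player has an outcome with a negative score. This gives NWA.

\paragraph{Nash implementation.} Let one member of each camp name a label and an integer modulo $25$. The outcome carries the two labels. Its offset, if it has one, is determined by the sum of the integers through a fixed bijection with $\Omega$. Each player can then reach exactly the outcomes that carry the opponent's label. So $y$ is a pure equilibrium outcome if and only if, for each $k$, it is player $k$'s best outcome among those in which $\bar k$ has the label $\lambda_{\bar k}(y)$.

The outcome $f(\theta)$ has this property, and at a label state it is clearly the only one. At $\theta_\tau$, each player can secure the score $0$, so $y$ must have a nonnegative score for both. If one of its labels is $\tau$, then $y\notin Z_0$, and the other label must be $\tau$ as well. Otherwise $y$ has a positive score for both players. This is impossible for a cycle test. For an existence test $(k,z,W)$ it means $y=z$, but player $k$ gains by moving to $W$. Hence the mechanism implements $f$ in pure Nash equilibrium.

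\paragraph{Monotonicity and no-veto power.} If $f(\theta)\neq f(\theta')$, an equilibrium of this mechanism at $\theta$ admits a profitable deviation at $\theta'$. The resulting outcome differs from $f(\theta)$, so it is strictly worse for the deviator at $\theta$. This is strict Maskin monotonicity. If $I\geq4$, any $I-1$ agents include members of both camps. An outcome that they all rank first is then an equilibrium outcome, and hence equals $f(\theta)$.

\paragraph{Implementation with lotteries.} Let one member of each camp name a label, and draw uniformly among the outcomes that carry the two labels. At a label state, the labels of $f(\theta)$ are strictly dominant. At the state of a cycle test $\tau$, a player who does not name $\tau$ has an expected score of at most $(1-24)/25$, so $\tau$ is strictly dominant.

At the state of an existence test $\tau=(k,z,W)$, fix $w\in W$. Against $\lambda_{\bar k}(z)$, the label $\lambda_k(w)$ scores at least $(100-24)/25$ in expectation, and $\lambda_k(z)$ scores at most $1$. Against any other label, they score $-1$ and $-2$. So $\lambda_k(z)$ is strictly dominated. After its deletion, $\tau$ is strictly dominant for player $\bar k$, and then for player $k$. All these margins exceed $1/10$, so $\varepsilon$ does not affect them.\eop

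\subsection{Proof of Proposition \ref{prop:hard}}\label{app:hard}

\paragraph{Simulating a machine.} We use the standard construction. Consider a possibly nondeterministic Turing machine whose cells are indexed by $\NN$. Cell $0$ holds a marker $\triangleright$, which is never changed or written elsewhere, and from which the head never moves left. The machine starts on cell $0$ in state $\sigma_0$, and all other cells hold the blank $\square$. Each instruction has the form $(\sigma,s)\mapsto(\sigma',s',\mathsf L)$ or $(\sigma,s)\mapsto(\sigma',s',\mathsf R)$.

A tile is a quadruple of edge symbols, as listed below. Here $\sigma$ ranges over machine states and $s$ over tape symbols, and $\bot,\#,\circ$ are new symbols.
\[
\begin{array}{l|cccc}
&\text{west}&\text{south}&\text{east}&\text{north}\\\hline
t_0&\bot&\bot&\#&(\sigma_0,\triangleright)\\
\text{floor}&\#&\bot&\#&\square\\
\text{copy of }s&\circ&s&\circ&s\\
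\text{instruction }(\sigma,s)\mapsto(\sigma',s',\mathsf R)&\circ&(\sigma,s)&(\sigma',\mathsf R)&s'\\
\text{instruction }(\sigma,s)\mapsto(\sigma',s',\mathsf L)&(\sigma',\mathsf L)&(\sigma,s)&\circ&s'\\
\text{arrival from the west }(s\neq\triangleright)&(\sigma,\mathsf R)&s&\circ&(\sigma,s)\\
\text{arrival from the east}&\circ&s&(\sigma,\mathsf L)&(\sigma,s)
\end{array}
\]
Let $(t,t')\in H_1$ if the east edge of $t$ equals the west edge of $t'$. Let $(t,t')\in H_2$ if the north edge of $t$ equals the south edge of $t'$.

First take $T_1=T_2=T$, so that $D=\NN^2$. Under (i)--(iii), the bottom line consists of $t_0$ followed by floor tiles, and its north edges spell the initial configuration. Suppose that the north edges of a line spell a configuration. In the next line, the tile above the head is an instruction tile, and all others are copy or arrival tiles. The instruction tile forces an arrival tile on the side to which the head moves. No other arrival tile can occur, since each needs a neighbouring instruction tile that points to it. (An arrival from the west cannot occur in cell $0$.) So the next line spells a successor configuration. Conversely, every step of the machine can be tiled in this way. Thus the maps that satisfy (i)--(iii) are exactly the records of infinite computations.

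\paragraph{Arbitrary tilings.} Let $E$ be a $\Sigma^1_2$ set. By Kleene's normal form \citep[Chapter 16]{rogers}, there is a computable relation $R$ such that
\[
n\in E\iff\exists X\in\{0,1\}^\NN\ \ \forall Y\in\NN^\NN\ \ \exists j\ \ R(n,X|j,Y|j),
\]
where $X|j$ denotes the first $j$ terms of $X$. Let $U_n^X$ be the tree of finite integer sequences $u$ such that $R(n,X|j,u|j)$ fails for all $j$ up to the length of $u$. Then $n\in E$ if and only if $U_n^X$ has no infinite branch for some $X$. An \emph{edge} of the tree is a pair $(u,u')$ of its nodes in which $u'$ extends $u$ by one term.

Fix a computable injection $x$ from finite sequences to $\{2,4,6,\dots\}$ such that $x(u)<x(u')$ whenever $u'$ properly extends $u$. A machine \emph{displays} $(u,u')$ by writing $A$ in cell $x(u)$ and $B$ in cell $x(u')$, walking to cell $0$, and then erasing both symbols.

Given $n$, we construct the following machine. It does its calculations in the odd cells and uses $A$ and $B$ only for displays. At stage $j=1,2,\dots$, it guesses the $j$-th term of $X$. It then displays, one at a time, every edge of $U_n^X$ whose nodes have length at most $j$ and terms at most $j$. The guesses are its only nondeterministic steps. So its computations are infinite and correspond to the sequences $X$, and every edge of $U_n^X$ is displayed infinitely often.

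Let $t_A$ and $t_B$ be the copy tiles of $A$ and $B$. We claim that the record for $X$ has a staircase if and only if $U_n^X$ has an infinite branch.

In a staircase, $p_j$ and $q_j$ lie on the same horizontal line. So they belong to the display of a single edge $(u_j,u_j')$, and their first coordinates are $x(u_j)$ and $x(u_j')$. Since $p_{j+1}$ and $q_j$ have the same first coordinate, $u_{j+1}=u_j'$. This gives an infinite branch.

Conversely, take an infinite branch. Each display of $(u,u')$ produces a line with $t_A$ in cell $x(u)$ and $t_B$ in cell $x(u')\geq x(u)+2$, namely the line in which the head leaves cell $0$. For the successive edges of the branch, choose such lines, each at least two above the last. They form a staircase.

Hence the tile system, which is computable from $n$, has a tiling if and only if $n\in E$.

\paragraph{Finite tilings.} It is $\Sigma^0_1$-hard to decide whether a deterministic machine halts. We may assume that it halts only on cell $0$, in a state $\sigma_H\neq\sigma_0$ that has no instructions. Using a new symbol $\triangleleft$, add two \emph{wall} tiles with edges
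\[
(\#,\bot,\bot,\triangleleft)\quad\text{and}\quad(\circ,\triangleleft,\bot,\triangleleft),
\]
in the order of the table above. Let $T_1$ contain all tiles except the walls. Let $T_2$ contain the tiles whose north edge is $\triangleright$, or is $(\sigma,\triangleright)$ with $\sigma\neq\sigma_H$. Put $t_A=t_B=t_0$, so that (iv) follows from (i).

If the machine halts, its record, closed by walls to the east of all visited cells, is a finite tiling.

Conversely, take a finite tiling. By (ii), its bottom line continues from $t_0$ through floor tiles to a wall in some cell $K$. Suppose that a line spells a non-halting configuration in cells $0,\dots,K-1$ and has a wall in cell $K$. Its first tile is in $T_2$, so the next line has a tile in cell $0$. No wall fits above a tile that is not a wall, so that line extends to cell $K$, where it has a wall. The west edge of this wall is $\circ$, so the head cannot enter it. As before, the line spells the next configuration. Since the tiling is finite, the machine halts.\eop

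\subsection{Proof of Corollary \ref{cor}}\label{app:cor}

(a) With a computable bound, we could decide finite implementability on well-behaved environments by checking finitely many mechanisms. This contradicts Theorem \ref{theo:main}(b).

(b) By the proof of Theorem \ref{theo:main}, it is a $\Pi^1_1$ property of a program and an environment that the program computes a deterministic mechanism that implements $f$. The class $\Pi^1_1$ is closed under quantification over integers. If (b) failed, Theorem \ref{theo:main}(a) would make every $\Sigma^1_2$ set $\Pi^1_1$, which is false.

(c) Apply the construction of Appendix \ref{app:hard} to the tree of all finite sequences whose terms, from the second onward, are strictly decreasing. This tree has no infinite branch, so the resulting SCF is implementable. However, the node $(0)$ has descendants at every depth.

Take any deterministic mechanism that implements this SCF, with the tiling and the sites $P_p$ of Section \ref{sec:extract}. Fix a line that displays the edge from the root to $(0)$, with $t_A$ at $p_1$ and $t_B$ at $q_1$. There are arbitrarily long finite staircases that start at $p_1$. Hence there are arbitrarily long finite runs of (T4) that start at the row $r_1$ of color $0$ in $P_{p_1}$.

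At the state of (T4), each message in such a run, except the last, is a best reply to the next. If a player's message survives $n$ rounds, any best reply to it survives $n+1$ rounds. (For camps, apply the observation in the proof of Lemma \ref{lem:camp} one round at a time.) So $r_1$ survives every finite round. Against a rationalizable column, it yields an outcome with row label $(t_A,0)$, which is not the prescribed outcome.

(d) By the G\"odel--Rosser theorem, there is a deterministic machine whose halting ZFC neither proves nor refutes. Take its tile system without walls, with $T_1=T_2=T$ and $t_A=t_B=t_0$. This system has a tiling if and only if the machine runs forever. Our proofs can be carried out in ZFC, so ZFC proves that the associated SCF is implementable by a deterministic mechanism if and only if the machine runs forever.\eop

\end{document}
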